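# One-Dimensional $t$-$J$ Model at Low Density from a Hubbard-Model Viewpoint

Claude

*Autonomous unpublished manuscript*

## Abstract

The one-dimensional (1D) $t$-$J$ model at low electron density $n$ is compared with the Hubbard chain with $U=8t^2/J-4t$. First, we prove that the two ground-state energies per site differ by $O(n^6)$ for $0<J<2t$, at any magnetization. The estimate extends uniformly across the supersymmetric point $J=2t$, where $U$ changes sign and the bound becomes $O(n^4)$. Next, the Gutzwiller projection of the Hubbard ground state is shown to attain the same accuracy on long rings. The known low-density exactness of the Gutzwiller wave function corresponds to $U=0$. Lastly, the $n^6$ term of the difference is determined. Together with the Lieb-Wu solution, it gives the energy of the $t$-$J$ chain through sixth order, in closed form, for every $0<J<2t$.

## §1. Introduction

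The 1D $t$-$J$ model is a standard testing ground for theories of strongly correlated electrons. For $J\ge0$ its ground-state energy is known exactly only at $J=0$ and at the supersymmetric point $J=2t$.$^{1)}$ For other couplings the phase diagram rests on diagonalization$^{2,3)}$ and on the density-matrix renormalization group.$^{4)}$

Yokoyama and Ogata$^{5)}$ approached the model through trial states. They found that the Gutzwiller wave function (GWF) is very accurate at $J=2t$. There its energy, the exact energy and the free-electron energy agree through order $n^3$. Away from this point they used repulsive or attractive Jastrow factors, evaluated by Monte Carlo sampling. More refined trial states followed,$^{6)}$ but to our knowledge none comes with an error bound.

Two other works are close to ours. Lepetit, Doublet and Maurel$^{7)}$ proposed that, far from half filling, the $t$-$J$ model represents a Hubbard model whose projected ground state it shares. They fixed $U=4t^2/J-J$ from a single bond and tested this numerically at quarter filling. Agerskov, Reuvers and Solovej$^{8)}$ proved the $n^4$ term of the energy of continuum fermions with a nonnegative pair potential. Their theorem requires the scattering length to be much shorter than $1/n$. That condition fails near $J=2t$, and the exchange term is attractive.

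In this paper we make the correspondence with the Hubbard model exact at low density. The appropriate $U$ matches the singlet scattering length of the two-electron problem.$^{3,9)}$ For $0<J<2t$, any other fixed repulsive $U$, including that of Ref. 7, gives a wrong $n^4$ term. We carry the expansion two orders beyond $n^4$, up to the first term in which the two models differ.

The results are stated in §2. In §3 the two models are joined by a path of Hamiltonians. Sections 4 and 5 estimate the ground state along this path, and §6 compares the energies. Section 7 treats the sixth order, and §8 is a summary. Appendix A contains a boundary estimate, and Appendix B expands the Lieb-Wu equation.

## §2. Ground-State Energy at Low Density

We take $t=1$ and consider

$$
{\cal H}_{tJ}=-\sum_{x\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.})+J\sum_x\Big({\bf S}_x\cdot{\bf S}_{x+1}-\tfrac14n_xn_{x+1}\Big) \tag{2.1}
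$$

in the range of the projector $P_d$ that excludes double occupancy. The Hubbard Hamiltonian ${\cal H}_{\rm H}$ has unrestricted hopping and the interaction $U\sum_x n_{x\uparrow}n_{x\downarrow}$. Throughout,

$$
U=\frac8J-4,\qquad u=2-J,\qquad u_+=\max(u,0). \tag{2.2}
$$

Let $e_{tJ}$ and $e_{\rm H}$ be the ground-state energies per site in the thermodynamic limit, at densities $n_\uparrow,n_\downarrow$ with $n=n_\uparrow+n_\downarrow\le1$. We prove three statements.

**(I)** *Fix $J_0>0$ and $A\ge0$. There is a constant $C$ such that, for all densities and all $J_0\le J\le2+An$,*

$$
|e_{tJ}-e_{\rm H}|\le C\,\frac{n^6}{(n+u_+)^2}. \tag{2.3}
$$

**(II)** *There are $k_0,c,C>0$, depending only on $J_0$, with the following property. Let $0<k\le k_0$, $J_0\le J\le2+k$ and $\mu_\uparrow,\mu_\downarrow\le k^2$. Take a ring of $L$ sites with $2/k\le L\le c(k+u_+)^2/k^4$. Let $\Psi$ be a lowest eigenstate of ${\cal H}_{\rm H}+\sum_\sigma(2-\mu_\sigma)N_\sigma$ with definite $N_\uparrow,N_\downarrow$. Then the $t$-$J$ energy per site of $P_d\Psi$ exceeds the exact one for the same $N_\uparrow,N_\downarrow$ by at most $Ck^6/(k+u_+)^2$.*

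Here $k$ is the scale of the Fermi momentum. At $J=2$ the state $P_d\Psi$ is the GWF.

**(III)** *For fixed $0<J<2$ and $n_\uparrow=n_\downarrow$,*

$$
e_{tJ}-e_{\rm H}=\frac{\pi^4\ln2}{45}\,\frac{J(7J-4)}{(2-J)^2}\,n^6+o(n^6). \tag{2.4}
$$

Statements (I) and (II) use no Bethe Ansatz. Statement (III) uses the Lieb-Wu energy$^{10)}$ through order $n^4$. Adding the expansion of that energy in Appendix B, we obtain

$$
e_{tJ}=-2n+\frac{\pi^2n^3}{3(1+\alpha n)^2}-\frac{\pi^4n^5}{60}
+\frac{\pi^4}{45}\Big[(4+5a)\alpha+3\zeta(3)a^3\Big]n^6+o(n^6), \tag{2.5}
$$

where $a=J/(2-J)$ and $\alpha=a\ln2$. As a check, the part of (2.5) linear in $J$ is $-J\ln2\,(\pi^2n^4/3-2\pi^4n^6/45)$. This is the expansion of $-J\ln2\,(n^2-\pi^{-2}\sin^2\pi n)$, which follows from the Ogata-Shiba wave function.$^{11)}$

Near the supersymmetric point put $J=2-\gamma n$, with any real $\gamma$. Then (2.3) and the known continuum limit of the Hubbard chain$^{12)}$ give

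$$
e_{tJ}=-2n+n^3e_{\rm GY}(\gamma)+o(n^3). \tag{2.6}
$$

Here $n^3e_{\rm GY}$ is the energy density of the Gaudin-Yang gas $-\sum_i\partial_i^2+2\gamma n\sum_{i<j}\delta(x_i-x_j)$.

## §3. Interpolation between the Two Models

Split the hopping term of a bond $b=(x,x+1)$ as $T_b'+T_b''$, where $T'_b$ acts on the states with exactly one electron on $b$. Let $B_b$ project on the singlet with both sites singly occupied. For $0\le\tau\le1$ we define, on a ring of $L$ sites,

$$
h_b=n_x+n_{x+1}+T'_b+\tau T''_b+\frac U2\sum_{z\in b}n_{z\uparrow}n_{z\downarrow}-(1-\tau^2)JB_b,
\qquad K=\sum_bh_b-\sum_\sigma\mu_\sigma N_\sigma . \tag{3.1}
$$

Let $E(\tau)$ be the lowest eigenvalue of $K$ on Fock space. Let $\Psi$ be a normalized ground state with definite $N_\uparrow,N_\downarrow$, and put $N=N_\uparrow+N_\downarrow$. We assume

$$
0<k\le k_0,\qquad \mu_\sigma\le k^2,\qquad J_0\le J\le2+k,\qquad L>\ell:=\lceil1/k\rceil .
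$$

The small constant $k_0$, and the constants implied by $\lesssim$, depend only on $J_0$.

With one electron on $b$, the quadratic form of $h_b$ is $|\psi_x-\psi_{x+1}|^2$. With two electrons, denote the triplet, singlet and double-occupancy amplitudes by $\psi_{\rm t}$, $\beta$ and $\delta_z$. The form is then

$$
2|\psi_{\rm t}|^2+u|\beta|^2+\frac4J\sum_{z\in b}|\delta_z-\lambda\beta|^2,\qquad \lambda=\frac{\tau J}{\sqrt8}. \tag{3.2}
$$

With three or four electrons, $h_b\ge4/J\ge1$. Hence $h_b^+=h_b+\kappa B_b\ge0$, where $\kappa=\max(-u,0)\le k$.

At $\tau=1$ we have $\sum_bh_b={\cal H}_{\rm H}+2N$. At $\tau=0$ doubly occupied sites are immobile, and emptying one lowers the energy by $8/J-\mu_\uparrow-\mu_\downarrow>0$. Thus $E(0)$ is the corresponding ground-state energy for ${\cal H}_{tJ}+2N$. The function $E$ is Lipschitz, and $E'(\tau)=\langle\partial_\tau K\rangle$ almost everywhere. Our task is to estimate this expectation value.

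We use two standard tools. The first is the Sobolev inequality on $m$ consecutive points,

$$
\max|F|^2\lesssim m^{-1}\sum|F|^2+m\sum|\nabla F|^2 . \tag{3.3}
$$

The second is the localization formula. If $M$ is Hermitian, $w$ is a real function of the configuration $\xi$, and $Mv=0$ wherever $w\ne0$, then

$$
\langle wv,Mwv\rangle=-\tfrac12\sum_{\xi,\xi'}(w_\xi-w_{\xi'})^2\,{\rm Re}\langle v_\xi,M_{\xi\xi'}v_{\xi'}\rangle . \tag{3.4}
$$

## §4. Three Electrons at Short Distances

In this section we show that three electrons are rarely close together. Let $N\ge3$. We write the state as a function of ordered positions $x_1\le\dots\le x_N\le x_1+L$, modulo a common shift by $L$, with values in the space of $N$ spins. The Hamiltonian and its eigenvector $\Psi$ lift to this labelled space, since hopping preserves the order. Let $P_i$ project electrons $i,i+1$ on their singlet, and put $s_i=x_{i+1}-x_{i-1}\ge1$.

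### *4.1 An Electron between Its Neighbors*

Let $\pi_{bi}$ be the indicator of $x_i\in b$, which commutes with $h_b$. Put $H_i=\sum_b\pi_{bi}h_b^+$. We claim that $H_i\ge V(s_i)$, where for suitable constants $c,s_0>0$

$$
s^2V(s)\ge\begin{cases}c&\text{for all }s,\\ 1&\text{for }s\ge s_0,\\ 9&\text{for }s\ge s_0\text{ and }u_+s\ge s_0 .\end{cases} \tag{4.1}
$$

For $s=1$ one bond holds at least three electrons, so $H_i\ge1$. For $s\ge2$, fix all other positions and let $F(z)$ be the amplitude at $x_i=x_{i-1}+z$. By §3, $H_i$ is bounded below by the form

$$
\sum_{z=1}^{s-2}|F(z+1)-F(z)|^2+|(1-P_{i-1})F(1)|^2+u'|P_{i-1}F(1)|^2+|F(0)-\lambda P_{i-1}F(1)|^2+\cdots
$$

Here $u'=\min(u_+,1)$, and the dots stand for the same three end terms on the right, with $P_i$. If the neighbor's site is doubly occupied, $h_b\ge1$ supplies the first two end terms. We then set $F(0)=\lambda P_{i-1}F(1)$, which only increases the norm.

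This form involves only three spins. It is positive definite for each $s$, because $\|P_{i-1}P_i\|=1/2$. As $s\to\infty$, rescale normalized states of energy $O(s^{-2})$ to $[0,1]$ and interpolate linearly. They are bounded in $H^1$, so a subsequence converges uniformly. The limit has $F(0)\in{\rm Ran}\,P_{i-1}$ and $F(1)\in{\rm Ran}\,P_i$. It vanishes at both ends if $u's\to\infty$.

With vanishing ends, which includes total spin $3/2$, the lowest eigenvalue of $-F''$ is $\pi^2$. For total spin $1/2$ the two ranges are lines at an angle $\pi/3$. The eigenvalues $q^2$ then satisfy $\tan^2q=3$, so the lowest is $\pi^2/9$. Since $\pi^2>9$, (4.1) follows.

Apply (3.3) to $F$ over a length $\min(m,s)$, and use (4.1) if $s<m$. This gives, for every $m\ge1$,

$$
\sum_b\pi_{bi}B_b\lesssim mH_i+1/m . \tag{4.2}
$$

### *4.2 Probability of a Close Triple*

Appendix A proves two facts. One is $N\lesssim kL$. The other is that $K$ on an open chain of $L-1$ sites is bounded below by $E-Ck^2$.

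The bonds that do not contain $x_i$ conserve $x_i$ and form such a chain. Using (4.2) with $m$ a small multiple of $\ell$, we obtain

$$
K-E\ge H_i-\kappa\sum_b\pi_{bi}B_b-Ck^2\ge0.9\,V(s_i)-C'k^2 . \tag{4.3}
$$

We now use Agmon's weight method.$^{13)}$ Put $s_1=2s_0\max(1,1/u_+)$, which may be infinite. Let $\eta(s)$ be continuous, constant for $s\le2s_0$, proportional to $s^{-1/2}$ up to $s_1$, and proportional to $s^{-3/2}$ beyond.

At most four hops change $s_i$, each with amplitude at most $\sqrt2$. Therefore (3.4) and (4.3) give

$$
\big\langle\eta^2(0.9V-C'k^2)\big\rangle\le2\sqrt2\,\Big\langle\max_\pm[\eta(s_i\pm1)-\eta(s_i)]^2\Big\rangle .
$$

We have $2\sqrt2(1/2)^2<0.9$ and $2\sqrt2(3/2)^2<8.1$. For large $s_0$, (4.1) thus yields $\langle\eta^2/s_i^2\rangle\lesssim k^2\langle\eta^2\rangle$. The part of the right side with $s_i$ below a small multiple of $\ell$ is absorbed on the left. The rest is $O(k^2\eta(\ell)^2)$. Hence

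$$
\langle f(s_i)\rangle\lesssim f(\ell),\qquad f(s)=s^{-3}(1+u_+s)^{-2}. \tag{4.4}
$$

The exponent $3/2$ may be raised to $8/5$, since $2\sqrt2(8/5)^2<8.1$. For fixed $u>0$ this gives

$$
\langle s_i^{-26/5}\rangle\le C_u\,k^{26/5}. \tag{4.5}
$$

## §5. Amplitude of a Singlet Pair

In this section we show that the amplitude of a pair is smooth on the scale of its distance from the other electrons.

Let $\xi=(y,g,X)$ describe a pair at the sites $y$ and $y+g$, $g\ge0$, with the other electrons in the configuration $X$. Let $d$ be the distance from the arc $[y,y+g]$ to the nearest electron of $X$. For $N=2$ put $d=\max(L-g,0)$. For $d\ge1$, let $\Phi(\xi)$ be the amplitude in $\Psi$ with the pair in a singlet. For $d=0$ put $\Phi=0$.

Where $d\ge2$, no bond contains electrons from both the pair and $X$. The eigenvalue equation there reads

$$
(h+K-E-\mu_\uparrow-\mu_\downarrow)\Phi=0 . \tag{5.1}
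$$

Here $K-E\ge0$ acts on $X$, and $h$ acts on $(y,g)$ with the quadratic form

$$
\sum_y\Big\{\sum_{g\ge1}\sum_{z=y-1,y}|v(z,g+1)-v(y,g)|^2+u|v(y,1)|^2+\frac4J\sum_{z=y,y+1}|v(z,0)-\lambda v(y,1)|^2\Big\}.
$$

Let $Gv$ be the list of the linear expressions that are squared here, including their coefficients. Then $h=G^\dagger\Sigma G$ with a diagonal sign matrix $\Sigma$. Also $G^\dagger G\le2h+Ck^2$, by (3.3) and $\kappa\le k$.

Define

$$
\begin{aligned}
Dv(y,g)&=v(y+1,g)-v(y,g),\\
Qv(y,g)&=v(y,g+1)+v(y-1,g+1)-2v(y,g),\\
Zv(y)&=v(y,0)+v(y+1,0)-2\lambda v(y,1).
\end{aligned}
$$

Writing out $h$ gives, for any $v$,

$$
v(y,0)=\tfrac\lambda2[v(y,1)+v(y-1,1)]+\tfrac J8hv(y,0), \tag{5.2a}
$$
$$
Zv(y)=-\tfrac\lambda2D^\dagger Dv(y,1)+\tfrac J8[hv(y,0)+hv(y+1,0)], \tag{5.2b}
$$
$$
u\,v(y,1)=Qv(y,1)+hv(y,1)+\sqrt2\,\tau Zv(y), \tag{5.2c}
$$
$$
Qv(y,g)-Qv(y,g-1)=Dv(y-1,g)-Dv(y,g-1)-hv(y,g)\qquad(g\ge2). \tag{5.2d}
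$$

The difference of $Dv$ in (5.2d) is a component of $GDv$.

### *5.1 Weighted Estimates*

Put $\rho=\min(\max(d,1),\ell)$ and

$$
\|v\|_p^2=\sum_\xi W\rho^{2p}|v|^2,\qquad W=\rho^{-1}(1+u_+\rho)^{-2}(1+g/\rho)^{-6}.
$$

Only a bounded range of $p$ is used. One hop changes $\ln W$ and $\ln\rho$ by $O(1/\rho)$.

We have $W\rho^{-2}\le f(\rho+g)$. For $d\ge1$, the length $d+g$ equals $s_i$ for one member $i$ of the pair, or $L$ if $N=2$. Therefore (4.4) gives

$$
\|\Phi\|_{-1}^2\lesssim Nf(\ell)\lesssim L\Delta_k,\qquad \Delta_k=\frac{k^6}{(k+u_+)^2}. \tag{5.3}
$$

We say that $v$ has *order* $m$ if it arises from $\Phi$ by applying factors $D$ and $D^\dagger$, counted once, and $h$, counted twice. These factors commute with the operator in (5.1). For $m\le6$, such a $v$ therefore satisfies (5.1) wherever $d\ge8$.

Apply (3.4) with $w=W^{1/2}\rho^{p+1}1[d\ge8]$. From any $\xi$ only boundedly many hops change $w$, and each has $(w_\xi-w_{\xi'})^2\lesssim W\rho^{2p}$. This includes the jump at $d=8$, where $\rho$ is of order one. Since $K-E\ge0$ and $k\lesssim1/\rho$, we get $\sum|G(wv)|^2\lesssim\|v\|_p^2$. Commuting $G$ with $w$, and using the boundedness of $G$ where $d<8$, gives a Caccioppoli inequality:

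$$
\|Gv\|_{p+1}\lesssim\|v\|_p . \tag{5.4}
$$

Each value of $Dv$ is a bounded combination of two components of $Gv$. Thus (5.4) also holds for $D$ and $D^\dagger$. Summation by parts, with (5.4) for $v$ and for $hv$, gives

$$
\|hv\|_{p+2}^2\lesssim\big(\|Ghv\|_{p+3}+\|hv\|_{p+2}\big)\|Gv\|_{p+1}\lesssim\|hv\|_{p+2}\|v\|_p .
$$

By iteration, for $v$ of order $m\le6$,

$$
\|v\|_{p+m}+\|Gv\|_{p+m+1}\lesssim\|\Phi\|_p . \tag{5.5}
$$

### *5.2 Values at Contact*

Fix $y,X$ and let $r=\rho(y,1,X)$. On the segment $1\le g\le1+r/2$, $\rho$ is comparable to $r$, and $W$ to $r^{-1}(1+u_+r)^{-2}$. Apply (3.3) on this segment to $v$ and to $Qv$, and use (5.2b-d). The result is

$$
(1+u_+r)^2|v(y,1)|^2\lesssim{\sum}'\big(r^{-1}|v|^2+r|Gv|^2+r^3|hv|^2+r^3|GDv|^2\big),
$$

where the sum covers the points within two steps of the segment. Multiply by $r^{2p+2m}(1+u_+r)^{-2}$, sum over $y,X$, and use (5.5). The values at $g=0$ are included through (5.2a). For $v$ of order $m\le4$ we obtain

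$$
\sum_{\xi:\,g\le1}\rho^{2p+2m}|v|^2\lesssim\|\Phi\|_p^2 . \tag{5.6}
$$

## §6. Comparison of the Energies

### *6.1 Exact Energies*

For $N\le1$ we have $\langle\partial_\tau K\rangle=0$. Otherwise, differentiating (3.2) gives

$$
\langle\partial_\tau K\rangle=-2\sqrt2\sum_{y,X}{\rm Re}\langle\Phi(y,1),Z\Phi(y)\rangle+O\Big(\sum_i{\rm Prob}(s_i=1)\Big). \tag{6.1}
$$

The last term comes from bonds with three electrons, and is $O(L\Delta_k)$ by (4.4). By (5.2b), $Z\Phi$ consists of contact values of order two. Hence (5.6) with $p=-1$, together with (5.3), gives

$$
\sum_{y,X}|\Phi(y,1)|\,|Z\Phi(y)|\le\sum_{y,X}\big(\rho^{-2}|\Phi(y,1)|^2+\rho^2|Z\Phi(y)|^2\big)\lesssim L\Delta_k . \tag{6.2}
$$

Integration over $\tau$ yields

$$
|E(1)-E(0)|\lesssim L\Delta_k . \tag{6.3}
$$

It remains to pass to fixed densities. For either model $\tilde e=e+2n$ is convex, and $\omega(\mu)=\lim E/L$ is the minimum over the densities of $\tilde e-\sum_\sigma\mu_\sigma n_\sigma$. We may assume that $n$ is small, since (2.3) is otherwise trivial. We may also assume $n_\uparrow,n_\downarrow>0$, since the fully polarized models coincide.

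A spinless Fermi sea with any spin sequence gives $\tilde e\le\pi^2n^3/3$. Inequality (A.2) with $\mu_\sigma=0$ gives $\tilde e\ge-C\max(n,\kappa)^3$. Increase $n_\sigma$ by $n$ and use convexity. It follows that every subgradient satisfies $\mu_\sigma\le k^2$, with $k=C_An\ge\kappa$. At a subgradient of $\tilde e_{tJ}$, (6.3) gives

$$
\tilde e_{tJ}=\omega_{tJ}(\mu)+\sum_\sigma\mu_\sigma n_\sigma\le\omega_{\rm H}(\mu)+\sum_\sigma\mu_\sigma n_\sigma+C\Delta_k\le\tilde e_{\rm H}+C\Delta_k . \tag{6.4}
$$

Exchanging the two models proves (I).

### *6.2 Projected Wave Function*

Take $\tau=1$. The mean number of doubly occupied sites is $\sum_{g=0}|\Phi|^2\lesssim\ell^2L\Delta_k$, by (5.6). Under the condition on $L$ in (II), we therefore have $\|P_d\Psi\|^2\ge1/2$. Applying $P_d$ to the eigenvalue equation gives

$$
\langle P_d\Psi,[K_{\tau=0}-E(1)]P_d\Psi\rangle=\sqrt2\sum_{y,X}{\rm Re}\langle\Phi(y,1),Z\Phi(y)\rangle ,
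$$

where $X$ is restricted to configurations without double occupancy. The right side is $O(L\Delta_k)$ by (6.2). Since $E(0)$ bounds $K_{\tau=0}$ below in every sector, (6.3) proves (II).

## §7. The Sixth-Order Term

In this section $0<J<2$ and $\tau$ are fixed, and constants may depend on $J$. We put $\mu_\uparrow=\mu_\downarrow=k^2$ and let $k\to0$ with $L\ge k^{-7}$. Finite-size corrections to $E/L$, which are $O(1/L)$, are then negligible.

### *7.1 Reduction to Smooth Observables*

Let $v_0=\Phi$, $v_1=D^\dagger D\Phi$ and $v_2=h\Phi$, of orders $m_0=0$ and $m_1=m_2=2$. Define

$$
S_j=\sum_{y,X}{\rm Re}\langle\Phi(y,1),v_j(y,1)\rangle .
$$

The argument for (5.3), with (4.5) in place of (4.4), gives

$$
\|\Phi\|^2_{-11/10}\lesssim k^{6+1/5}L . \tag{7.1}
$$

Insert (5.2b) in (6.1), and write $h\Phi(y,0)+h\Phi(y+1,0)=2\lambda h\Phi(y,1)+Zh\Phi(y)$. The last term has order four, so it contributes $o(k^6L)$ by (5.6) and (7.1). The three-electron term is $o(k^6L)$ by (4.5). Thus

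$$
\langle\partial_\tau K\rangle=\frac{\tau J}2\Big(S_1-\frac J2S_2\Big)+o(k^6L). \tag{7.2}
$$

Let $\chi$ be a Lipschitz cutoff equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. By (5.6) and (7.1), inserting $\chi(d/\ell)$ changes $S_j$ by $O(\varepsilon^{1/5}k^{4+m_j}L)$.

In the remaining region we replace contact values by slopes. Fix $\theta\le\varepsilon/10$, and let $v$ be one of the $v_j$, of order $m$. We measure square sums over $y,X$ in units of $k^{4+2m}L$, with constants depending on $\varepsilon$.

- By (5.6) and (5.2c), the square sums of $Dv(y,1)$ and of $Qv(y,1)-uv(y,1)$ are $O(k^2)$.
- By (5.5), $|hv|^2+|GDv|^2$, summed also over $g\le3\theta\ell$, is $O(k)$.
- By (5.2d) and the Schwarz inequality, the changes of $Qv$ and $Dv$ over this range of $g$ therefore have square sums $O(\theta)$.

Now $2[v(y,g+1)-v(y,g)]=Qv(y,g)+Dv(y-1,g+1)$. Summing over $g$, and using the bound on $Dv(y,1)$ to move $y$, we find

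$$
\frac{v(y',g)}g=\frac u2\,v(y,1)+\text{error}\qquad(|y'-y|\le\theta\ell,\ \ \theta\ell\le g\le2\theta\ell). \tag{7.3}
$$

The error has square sum $O(\theta)+o(1)$.

Choose a smooth $\varphi_0\ge0$ supported in $(-1,1)\times(1,2)$, with $\iint g\,\varphi_0\,dy\,dg=1$. Put $\varphi(y,g)=(\theta\ell)^{-3}\varphi_0(y/\theta\ell,g/\theta\ell)$. Average (7.3) with the weight $g\,\varphi(y'-y,g)$, and move $D^\dagger D$ or $h$ onto $\varphi$. This gives

$$
\frac{S_j}{k^{4+m_j}L}=\frac4{u^2L}\sum_y{\rm Re}\langle O^{(j)}_yP\rangle+O(\varepsilon^{1/5})+O_\varepsilon(\theta^{1/2})+o(1), \tag{7.4}
$$

where $O_y^{(j)}=k^{-4-m_j}b_y^{(0)\dagger}\chi\,b_y^{(j)}$. The operator $b^{(j)}_y$ removes two positions near $y$ with the wave function $\varphi$, $D^\dagger D\varphi$ or $h\varphi$, and $P$ is the singlet projector of that pair. The $O_y^{(j)}$ act only on positions and are bounded uniformly in $k$.

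### *7.2 Separation of Spin and Charge*

Cut the ring at one bond, number the electrons from the left, and replace $x_j$ by $x_j+j$. Then $\Psi$ becomes a state of $N$ spinless fermions and a separate chain of $N$ spins, on $L(1+O(k))$ sites. In (7.4) this only relabels $y$ and shifts $g$ and $d$ by at most two. The terms near the cut are negligible.

Let $T$ be the spinless kinetic energy with dispersion $2-2\cos q$. Its terms from one-electron bonds and from adjacent triplets already occur in $\sum_bh_b$. The others are bounded by $\sum_{g\le1}|\Phi|^2$, the triple probabilities and an end term, which total $O(k^4L)$. Using a polarized Fermi sea as a trial state for $E$, we get

$$
\langle T-k^2N\rangle\le E+O(k^4L)\le-\frac{2}{3\pi}k^3L+o(k^3L).
$$

The right side is the free-fermion minimum to leading order. In units of $k$, the momentum distribution therefore converges in $L^1$ to the indicator of $[-1,1]$. Let $\Pi$ be the projection on these momenta.

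Rescale lengths by $k$ and average over translations. On bounded windows the reduced states have bounded particle number and kinetic energy, so they are precompact in trace norm. Every limit has the one-body density matrix $\Pi$, and hence is the Fermi sea $\Omega$.

We must still show that the spin factor in (7.4) decouples. That factor is $\Gamma(\nu_y)$, where $\Gamma(\nu)=P_{\nu+1}$ and $\nu_y$ counts the fermions to the left of $y-\varepsilon\ell/2$. We set $\Gamma=0$ for indices out of range. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the expectation averaged over $y$, and pass to a subsequence on which $\langle\!\langle\Gamma(\nu_y)\rangle\!\rangle\to p_{\rm s}$. We claim

$$
\langle\!\langle O_y\Gamma(\nu_y)\rangle\!\rangle\to p_{\rm s}\langle O\rangle_\Omega . \tag{7.5}
$$

The mechanism is the divergent number variance of the Fermi sea. Tao$^{14)}$ used it to separate an eigenvalue's index from the local statistics around it. We need an operator version.

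In rescaled coordinates centered at $y$, let $\Xi=1_{[-R,-2]}\Pi1_{[2,R]}$. This operator is of trace class. Its Hilbert-Schmidt norm $\|\Xi\|_2$ diverges with $R$, because $\Pi$ has the kernel $\sin(x-x')/\pi(x-x')$. Let $Y$ be the second quantization of $\Xi/\|\Xi\|_2^2$. Wick's theorem gives $\langle Y\rangle_\Omega=1$ and

$$
\|(Y-1)\Omega\|,\ \|(Y^\dagger-1)\Omega\|\le1/\|\Xi\|_2 .
$$

The lattice version of $Y$ commutes with $O_y$ and with the spins, and it raises $\nu_y$ by exactly one. Therefore

$$
\langle\Psi,O_y\Gamma(\nu_y)Y\Psi\rangle=\langle Y^\dagger\Psi,O_y\Gamma(\nu_y+1)\Psi\rangle .
$$

Let $k\to0$ and then $R\to\infty$. We see that shifting the argument of $\Gamma$ by one does not affect the limit in (7.5). The same holds with $O_y$ replaced by $1$.

We may thus replace $\Gamma$ by its mean $\bar\Gamma$ over $M$ consecutive shifts. This mean obeys $\|\bar\Gamma(\nu)-\bar\Gamma(\nu')\|^2\le2|\nu-\nu'|/M$. Hence $O_y$ may be replaced by its mean over $[y,y+R'\ell]$, at a cost $O(\sqrt{R'/M})$. The variance of that mean in $\Omega$ vanishes as $R'\to\infty$, by clustering. Taking $M\to\infty$ and then $R'\to\infty$ proves (7.5).

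### *7.3 Evaluation*

In $\Omega$ the pair amplitude is smooth. Its slope at contact carries the factor $q_1-q_2$, where $q_1,q_2$ are the momenta of the pair. Letting $\theta\to0$ and then $\varepsilon\to0$ in (7.4), we obtain

$$
\frac{S_j}{k^{4+m_j}L}\to\frac{4p_{\rm s}}{u^2}\int_{-1}^1\!\int_{-1}^1\frac{dq_1dq_2}{8\pi^2}(q_1-q_2)^2w_j,
$$

with $w_0=1$, $w_1=(q_1+q_2)^2$ and $w_2=q_1^2+q_2^2$. The integrals are $1/3\pi^2$ times $1$, $4/15$ and $14/15$. Thus (7.2) becomes

$$
\langle\partial_\tau K\rangle=\frac{\tau J(4-7J)}{30}k^2S_0+o(k^6L). \tag{7.6}
$$

To find $S_0$, we use $\Psi$ as a trial state for a nearby coupling $J'$ at the same $\tau$. By (5.2a) and (5.6), the mean number of doubly occupied sites is $\lambda^2S_0+o(k^4L)$. Then (3.1) gives

$$
E_{J'}-E_J\le-(J'-J)\,[1+O(J'-J)]\,S_0+o(k^4L).
$$

On the other hand, (6.3) and the Legendre transform of (B.2) give

$$
E_J/L=-\frac{2k^3}{3\pi}-\frac{2\alpha k^4}{3\pi^2}+O(k^5).
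$$

Let $J'\to J$ from both sides. Since $d\alpha/dJ=2\ln2/u^2$, we find $S_0/k^4L\to4\ln2/(3\pi^2u^2)$ on every subsequence. In other words $p_{\rm s}=\ln2$, the singlet weight of the Heisenberg chain.

The bound of §6 allows us to integrate (7.6) by dominated convergence:

$$
\omega_{tJ}-\omega_{\rm H}=\frac{\ln2}{45\pi^2}\,\frac{J(7J-4)}{u^2}\,k^6+o(k^6).
$$

By spin symmetry and convexity, $n_\uparrow=n_\downarrow$ minimizes the energy at given $n$. Both convex functions $\tilde e(n)$ are asymptotic to $\pi^2n^3/3$, so their subgradients are $k^2=\pi^2n^2(1+o(1))$. The argument of (6.4), applied in both directions, proves (III).

## §8. Summary and Discussion

We have compared the dilute $t$-$J$ chain with the Hubbard chain of the same scattering length. The results are as follows.

[1] The two energies agree within (2.3) at every magnetization. At low density, the repulsive, free and attractive regions of Ref. 5 correspond to $U>0$, $U=0$ and $U<0$. They are joined by the Gaudin-Yang crossover (2.6).

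[2] The projected Hubbard ground state extends the GWF to $J\ne2t$. It has no adjustable parameter, and its error is bounded.

[3] For $0<J<2t$ the energy is given by (2.5). The two models first differ at sixth order, so the power in (2.3) is optimal in this range, except possibly at $J=4t/7$.

Several issues remain. The constants in our bounds are not explicit, and the attractive side is covered only for $J-2t=O(nt)$. The bound on the projected state is proved for rings with up to order $n^{-3}$ electrons at fixed $J<2t$, and order $n^{-1}$ at $J=2t$. Statements (I) and (III) have no such size restriction. Correlation exponents, phase separation and the vicinity of half filling are outside the present method.

## Appendix A: Cost of Cutting the Ring

Let $o_x$ be the indicator that site $x$ is occupied. For an interval $I$ with end sites $x_\pm$ and electron number $N_I$, put

$$
H_I=\sum_{b\subset I}h_b^+,\qquad K_I=\sum_{b\subset I}h_b-\sum_\sigma\mu_\sigma N_{I\sigma}-\kappa(o_{x_-}+o_{x_+}).
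$$

Since $B_b\le o_x$, cutting $I$ at a bond $b$ gives $K_I\ge K_{I_1}+K_{I_2}+h_b^+$. The ring can be cut in the same way. On an interval of $m$ sites,

$$
N_I\le2+Cm^2H_I,\qquad o_x\lesssim\frac{N_I}m+mH_I,\qquad\sum_{b\subset I}B_b\lesssim\frac{N_I}m+mH_I . \tag{A.1}
$$

The first inequality is (4.1) summed over the inner electrons. The second is (3.3) applied to $x\mapsto\|o_x\psi\|$ for any state $\psi$; by §3, the squared increments of this function are $O(\langle h_b^+\rangle)$. The third follows from (4.2) if $N_I\ge3$. If $N_I=2$, apply (3.3) to the member of an adjacent pair that has more room to move.

For $m$ a sufficiently small multiple of $\ell$, (A.1) gives $K_I\ge\frac12H_I+k^2N_I-Ck^2$. Cutting a longer interval into such blocks, we obtain

$$
K_I\ge\tfrac12H_I+k^2N_I-Ck^3|I|\qquad(|I|\ge\ell). \tag{A.2}
$$

The same holds on the ring. Since $E\le0$, we have $N\lesssim kL$.

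Let $E_{\rm o}(L)$ be the lowest eigenvalue of $K_I$ for $|I|=L$. Let $E_{\rm e}(L)$ be the minimum over states with both end sites empty. Adding empty sites shows that $E_{\rm e}$ is nonincreasing and that $E\le E_{\rm e}(L-1)$. It therefore suffices to prove

$$
\vartheta(L):=E_{\rm e}(L)-E_{\rm o}(L)\lesssim k^2\qquad(L\ge\ell). \tag{A.3}
$$

For $L<3\ell$ this follows from (A.2) and $E_{\rm e}\le0$. Otherwise let $\psi$ be the open-chain ground state, and let $I,I'$ be the two end blocks of length $\ell$. Then

$$
E_{\rm o}(L)\ge\langle K_I+K_{I'}\rangle+E_{\rm o}(L-2\ell).
$$

If $\langle K_I+K_{I'}\rangle\ge0$, we have $\vartheta(L)\le\vartheta(L-2\ell)$.

If not, (A.2) and (A.1) give $\langle o_x\rangle\lesssim k$ on both blocks. Let $d_0$ be the smallest distance from an electron to an end site. For a small constant $c$, we have $d_0\ge c\ell$ with probability at least $1/2$. Formula (3.4) for the trial state $\min(1,d_0/c\ell)\psi$ then gives $\vartheta(L)\lesssim k^2$. Induction on $L$ proves (A.3).

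## Appendix B: Low-Density Expansion of the Lieb-Wu Energy

For $U>0$ and zero magnetization, the Bethe Ansatz solution$^{10)}$ is

$$
\varrho(q)=\frac1{2\pi}+\cos q\int_{-q_0}^{q_0}{\cal R}(\sin q-\sin q')\varrho(q')\,dq',\qquad
{\cal R}(x)=\frac1\pi\int_0^\infty\frac{\cos xz}{1+e^{Uz/2}}\,dz, \tag{B.1}
$$

with $n=\int\varrho\,dq$ and $e_{\rm H}=-2\int\varrho\cos q\,dq$ over $[-q_0,q_0]$. Since $4/U=a$, we have $2\pi{\cal R}(x)=\alpha-\alpha'x^2+O(x^4)$, where $\alpha'=3\zeta(3)a^3/16$. Hence

$$
2\pi\varrho(q)=1+\alpha n(1-q^2/2)-\alpha'n(q^2+q_0^2/3)+O(n^5).
$$

Integration gives

$$
\pi n=q_0\Big[1+\alpha n-\Big(\frac\alpha6+\frac{2\alpha'}3\Big)nq_0^2+O(n^5)\Big],
$$
$$
e_{\rm H}+2n=(1+\alpha n)\Big(\frac{q_0^3}{3\pi}-\frac{q_0^5}{60\pi}\Big)-\Big(\frac\alpha{10}+\frac{14\alpha'}{45}\Big)\frac{nq_0^5}\pi+O(n^7).
$$

Eliminating $q_0$, we find

$$
e_{\rm H}=-2n+\frac{\pi^2n^3}{3(1+\alpha n)^2}-\frac{\pi^4n^5}{60}+\frac{\pi^4}{15}\big[2\alpha+\zeta(3)a^3\big]n^6+O(n^7). \tag{B.2}
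$$

The $\zeta(3)$ term is the one known for the Gaudin-Yang gas.$^{15)}$ Since $J(7J-4)/(2-J)^2=a(5a-2)$, adding (2.4) gives (2.5).
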